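\documentclass[twocolumn,amsmath,amssymb,aps,pra]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{Optimal microwave squeezing via single-tone parametric down-conversion in a superconducting quantum circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one drive tone can bring two resonators coupled by parametric down-conversion (PDC) to the strongest steady-state squeezing that their losses allow. We use the circuit of Han, Wang, and Zhang, whose predicted steady-state squeezing stops at 3~dB. With suitable detunings, the Kerr term of the circuit creates two wells with a common squeezed quadrature, and the pump resonator cools the fluctuations in both. Starting from the nonlinear master equation, we prove that the variance of this quadrature can be brought arbitrarily close to $\kappa_a/[2(\kappa_a+\kappa_b)]$ times its thermal value, where $\kappa_a$ and $\kappa_b$ are the signal and pump decay rates. This holds for any nonzero PDC and Kerr coefficients and any pump temperature. The value lies 3~dB beyond the floor of two-tone reservoir engineering at the same loss rates. We also prove that no polynomial Hamiltonian, quadratic or not, gives a smaller one.
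\end{abstract}

\maketitle

\section{Introduction}

A squeezed field stored in a resonator can be used for qubit readout or sensing without transmission and injection losses. However, a parametric drive on a damped mode reduces its steady-state variance by at most a factor of two, which is known as the 3~dB limit~\cite{Milburn81,Collett84}. Han, Wang, and Zhang~\cite{Han21} proposed a superconducting circuit in which the pump is itself a resonator mode, coupled to the signal by parametric down-conversion (PDC). Their linearized analysis of resonant driving gives an optimum steady-state variance of $0.5$ in vacuum units, with stronger squeezing only during a transient. For the same resonant model, nonlinear corrections were studied in Ref.~\cite{Chaturvedi02}.

On the other hand, a second damped mode can serve as an engineered reservoir. Two-tone driving squeezes a target mode beyond 3~dB~\cite{Kronwald13}, as demonstrated with microwaves in Ref.~\cite{Dassonneville21}. Qin, Miranowicz, and Nori~\cite{Qin22} realized this mechanism theoretically in a fully quantum PDC system, where three tones squeeze the pump mode. Massel~\cite{Massel26} recently derived the limits of such linear models. For a target with decay rate $\kappa_a$ and a reservoir mode with decay rate $\kappa_b$, the two-tone variance is at least $\kappa_a/(\kappa_a+\kappa_b)$ times the thermal one. He also added local parametric drives to the two sideband couplings. At the edge of stability, his inequality for that extended linear model allows half this value. In a different approach, L\"u \emph{et al.}~\cite{Lu15} showed by linearization that a Duffing nonlinearity and a single cooling tone squeeze a mechanical oscillator beyond 3~dB.

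In this paper, we determine the exact optimum of the steady-state signal squeezing in the circuit of Ref.~\cite{Han21}, using only its original drive port and one tone. The optimum is
\begin{equation}\label{Vstar}
V_*=\frac{(2n_a+1)\,\kappa_a}{2(\kappa_a+\kappa_b)},
\end{equation}
where $n_a$ is the thermal occupation of the signal bath. Compared with the works above, the result has three new features. First, a single tone suffices to halve the two-tone floor, and it acts on the signal mode. Second, the result concerns the true steady state of the nonlinear master equation. This matters because a driven nonlinear circuit has several classical fixed points, and linearization cannot tell which of them are occupied. Third, we show that $V_*$ bounds all polynomial Hamiltonians, so that further nonlinearities or drives cannot improve on the scheme.

The mechanism combines known ideas. Cooling in a squeezed frame is the idea of Ref.~\cite{Lu15}. Photon loss is known to heat a Kerr parametric oscillator within its wells~\cite{Dykman11}, and frequency-selective loss has been used to remove such excitations in cat qubits~\cite{Putterman22,Ruiz23,Ding24}. Here the pump resonator supplies the parametric drive and the selective loss at once.

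\section{Proposed circuit}

\subsection{Hamiltonian and losses}

The circuit consists of two coplanar waveguide resonators, CWR-A (signal mode $a$) and CWR-B (pump mode $b$). A superconducting quantum interference device (SQUID) in CWR-A provides a PDC coefficient $\chi\neq0$ and a Kerr coefficient $K>0$, both derived in Ref.~\cite{Han21}. One tone of frequency $\omega_d$ drives CWR-B. In the rotating frame, with $\hbar=1$,
\begin{align}\label{H}
H={}&\Delta_a a^\dag a+\Delta_b b^\dag b-\chi(a^{\dag2}b+a^2b^\dag)\notag\\
&-K(a^\dag a)^2+\Omega_d b^\dag+\Omega_d^* b,
\end{align}
where $\Delta_a=\omega_a-\omega_d/2$ and $\Delta_b=\omega_b-\omega_d$. This is Eq.~(B1) of Ref.~\cite{Han21} with the detunings restored. We regard $\Delta_a$, $\Delta_b$, and $\Omega_d$ as adjustable. The two detunings are set by $\omega_d$ and by the mismatch $\omega_b-2\omega_a$.

With independent thermal baths, the state obeys
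\begin{equation}\label{ME}
\dot\rho=-i[H,\rho]+\sum_{o=a,b}\kappa_o\big\{(n_o+1)\mathcal D[o]+n_o\mathcal D[o^\dag]\big\}\rho,
\end{equation}
where $\mathcal D[L]\rho=L\rho L^\dag-\frac12\{L^\dag L,\rho\}$ and $\kappa_a,\kappa_b>0$. We write $\nu_o=2n_o+1$. A \emph{steady state} is a stationary density operator whose photon-number moments are all finite. For Eq.~(\ref{H}) such a state always exists (Appendix~\ref{AppA}), and we do not need it to be unique. We study the variance $\av{\delta y_a^2}_s$ of $y_a=i(a^\dag-a)$, which equals $1$ in the vacuum.

\subsection{Working point}

Choose a number $R>1$ and a frequency $\omega>0$, and define
\begin{equation}\label{defs}
\lambda=\frac{\omega R}{2},\qquad N_0=\frac{\omega}{4KR},\qquad q_0=\sqrt{2N_0}.
\end{equation}
Our working point is
\begin{align}\label{point}
\Delta_a&=-\frac{\omega}{2}\Big(R-\frac1R\Big)-K,\qquad \Delta_b=-\omega,\notag\\
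\Omega_d&=\chi N_0-\frac{\lambda}{2\chi}\Big(\omega+\frac{i\kappa_b}{2}\Big).
\end{align}
We introduce the operators
\begin{gather}
q=\frac{a+a^\dag}{\sqrt2},\quad p=\frac{y_a}{\sqrt2},\quad w=\frac{qp+pq}{2},\notag\\
N=a^\dag a+\tfrac12,\quad u=N-N_0,\quad d=b+\frac{\lambda}{2\chi},
\end{gather}
together with $X=d+d^\dag$ and $Y=i(d^\dag-d)$. Equation~(\ref{ME}) then keeps its form, with $b$ replaced by $d$ in the dissipators and $H$ replaced by $-h$ up to a constant. Here
\begin{align}
h&=Ku^2+\lambda p^2+\omega d^\dag d+h_I,\label{h}\\
h_I&=\chi\big[(a^{\dag2}-N_0)d+\mathrm{H.c.}\big]=\chi\big[(u-p^2)X+wY\big].\notag
\end{align}
No approximation has been made in this step. The first two terms of $h$ have wells at $(q,p)=(\pm q_0,0)$ and a saddle at the origin. Both wells lie on the line $p=0$, so random switching between them does not broaden $y_a$.

\section{Microwave squeezing enhancement}

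In this section, we first explain the mechanism and then state the exact results. Their proofs are given in the appendixes.

Near the right well, let $z=q-q_0$ and
\begin{equation}\label{c}
c=\frac{1}{\sqrt2}\Big(\frac{z}{\sqrt R}+i\sqrt R\,p\Big),\qquad e^{2r}=R .
\end{equation}
The resonant quadratic part of $h$ is
\begin{equation}
\omega(c^\dag c+d^\dag d)+g(c^\dag d+cd^\dag),
\end{equation}
with
\begin{equation}\label{g}
g=\sqrt2\chi q_0\cosh r=\frac{\chi}{2}\Big(1+\frac1R\Big)\sqrt{\frac{\omega}{K}}.
\end{equation}
The vacuum of $c$ has $\av{\delta y_a^2}=1/R$. On its own, the bath of CWR-A would heat $c$ to an occupation $\mu$ given by
\begin{equation}\label{mu}
2\mu+1=\frac{\nu_a}{2}\Big(R+\frac1R\Big).
\end{equation}
The variance $(2\mu+1)/R$ would then tend to $\nu_a/2$ at large $R$, which is the 3~dB limit. However, $g$ grows as $\sqrt\omega$. For large $\omega$ it exceeds both decay rates while remaining small compared with $\omega$. The modes $c$ and $d$ then share their excitations, and each should have the occupation
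\begin{equation}\label{nstar}
n_*=\frac{\kappa_a\mu+\kappa_bn_b}{\kappa_a+\kappa_b}.
\end{equation}

This argument is only heuristic. It drops cubic terms of the same order $\sqrt\omega$ as $g$. It also ignores the saddle and rare large excursions, which could dominate a variance. Our main result is that its conclusion holds for the full master equation.

\begin{theorem}\label{T1}
Fix $\chi\ne0$, $K>0$, $\kappa_a,\kappa_b>0$, $n_a,n_b\ge0$, and $R>1$. For each $\omega$, take any steady state of Eqs.~(\ref{H}) and (\ref{ME}) at the working point~(\ref{point}). Then
\begin{equation}\label{VR}
\lim_{\omega\to\infty}\av{\delta y_a^2}_s=V_R\equiv
\frac{\frac12\kappa_a\nu_a(1+R^{-2})+\kappa_b\nu_bR^{-1}}{\kappa_a+\kappa_b}.
\end{equation}
\end{theorem}

The variance in Eq.~(\ref{VR}) is unconditional: no measurement or selection of a well is involved. As $R$ increases, $V_R$ decreases to $V_*$, and the temperature of CWR-B drops out. The next result shows that this is the best possible value.

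\begin{theorem}\label{T2}
Let $H$ in Eq.~(\ref{ME}) be any Hermitian polynomial in $a,a^\dag,b,b^\dag$. In every steady state, every quadrature $ae^{-i\vartheta}+a^\dag e^{i\vartheta}$ has variance at least $V_*$. If $H$ and the state are periodic in time, the same bound holds for the variance averaged over a period.
\end{theorem}

Together, the two theorems give
\begin{equation}\label{inf}
\inf_{\Delta_a,\Delta_b,\Omega_d}\av{\delta y_a^2}_s=\frac{(2n_a+1)\kappa_a}{2(\kappa_a+\kappa_b)}
\end{equation}
for every $\chi\ne0$ and $K>0$.

We now compare with earlier schemes at zero temperature. By Eq.~(\ref{VR}), the optimum $0.5$ of Ref.~\cite{Han21} is surpassed when
\begin{equation}
R>1+\sqrt{1+\kappa_a/\kappa_b},
\end{equation}
which is possible for every ratio of decay rates. The two-tone floor $2V_*$ is surpassed when
\begin{equation}
R>\kappa_b/\kappa_a+\sqrt{1+(\kappa_b/\kappa_a)^2}.
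\end{equation}
This floor applies to the effective models of Refs.~\cite{Kronwald13,Qin22} when their target and reservoir modes have decay rates $\kappa_a$ and $\kappa_b$, respectively. For $\kappa_b=\kappa_a$, the choice $R=10$ gives $V_R\approx0.30$ and the optimum is $0.25$, whereas two-tone driving cannot go below $0.5$. For $\kappa_b=50\kappa_a$, the optimum is $20.1$~dB, against $17.1$~dB for two-tone driving. Since $\kappa_b$ can be raised by overcoupling CWR-B to its drive line, the model sets no fixed ceiling on the squeezing.

Note that the drive has to be strong. At zero temperature, stationarity of $a^\dag a+2b^\dag b$ gives
\begin{equation}
\kappa_a\av{a^\dag a}+2\kappa_b\av{b^\dag b}\le4|\Omega_d|\av{b^\dag b}^{1/2},
\end{equation}
so that $\av{a^\dag a}\le\bar n\equiv2|\Omega_d|^2/(\kappa_a\kappa_b)$. A mode with at most $\bar n$ photons has variance at least $(\sqrt{\bar n+1}-\sqrt{\bar n})^2$. The example of Ref.~\cite{Han21} uses $(\kappa_a,\kappa_b,\Omega_d)/2\pi=(2,0.2,0.03)$~MHz. This gives $\bar n=0.0045$ and $\av{\delta y_a^2}_s>0.87$ for every $\chi$. The linearized value $0.5$ is therefore not reached at those parameters, which illustrates the need for a nonlinear treatment.

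\section{Discussions and conclusions}

Theorem~\ref{T1} is a limit theorem, and our proof gives no rate of convergence. The steady state depends only on ratios of frequencies. The same limit is thus obtained at fixed $\omega$ by scaling down $\chi$, $K$, $\kappa_a$, and $\kappa_b$ together. In this form it is compatible with the condition $\omega R\ll\omega_a$, which is needed for the circuit to be described by Eq.~(\ref{H}).

As an estimate, we expect Eq.~(\ref{VR}) to be accurate when $\kappa_a$, $\kappa_b$, and $KR^2(2n_*+1)$ are small compared with $|g|$, while $|g|\ll\omega$ and $R(2n_*+1)\ll N_0$. For example, take $(\chi,K,\kappa_a,\kappa_b)/2\pi=(100,2,20,1000)$~kHz, $R=10$, and $\omega/2\pi=30$~MHz. Then $g/2\pi\approx6.7$~MHz, $|\Delta_a|/2\pi\approx150$~MHz, and $N_0=375$. The limiting value is $V_R\approx0.108$, or $9.7$~dB. We have not bounded the correction at this finite $\omega$.

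The scheme has two costs. First, the conjugate quadrature is concentrated near the wells, so the state is far from a squeezed vacuum. Second, pure dephasing is not included in Eq.~(\ref{ME}). A term $\gamma_\phi\mathcal D[a^\dag a]$ adds momentum diffusion at a rate of about $2\gamma_\phi N_0$, which should stay below the rate $\kappa_a\nu_a/2$ due to loss. Also, our results do not determine the optimum for $K=0$ or the optimum single-tone squeezing of CWR-B.

In conclusion, detuning the single drive of the PDC circuit lowers its optimum steady-state variance from $1/2$ to $\kappa_a/[2(\kappa_a+\kappa_b)]$ at zero temperature. The Kerr term, treated as a small perturbation in Ref.~\cite{Han21}, creates the wells that make this possible. The value is approached by the exact steady state, and no polynomial Hamiltonian can go below it with the same losses.

\appendix

\section{Steady states and moment equations}\label{AppA}

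Let $\mathcal G$ be the generator adjoint to Eq.~(\ref{ME}), and let $M=a^\dag a+2b^\dag b+1$. Only the drive term of $H$ fails to commute with $M$. Its contribution to $\mathcal GM^k$ is bounded by a multiple of $M^{k-1/2}$. The dissipators contribute at most $-k\min(\kappa_a,\kappa_b)M^k+O(M^{k-1})$. Hence
\begin{equation}
\mathcal GM^k\le-c_kM^k+C_k,\qquad c_k>0 .
\end{equation}
This inequality persists, with the same constants, when $H$ and the jump operators are truncated to $M\le M_0$, since truncation removes only upward jumps. Each truncated equation has a stationary state, and $\av{M^k}\le C_k/c_k$ in that state. As $M_0\to\infty$, a subsequence converges in trace norm together with all moments, and its limit is a steady state.

In a steady state, $\av{\mathcal GO}=0$ for every polynomial $O$, and also for polynomials multiplied by smooth functions of $q$ with bounded derivatives. At the working point,
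\begin{equation}
\mathcal GO=-i[h,O]+\kappa_a\mathcal D_aO+\kappa_b\mathcal D_dO,
\end{equation}
where $\mathcal D_a$ and $\mathcal D_d$ are the adjoint thermal dissipators. On Weyl symbols,
\begin{equation}\label{Dsym}
\mathcal D_a=-\tfrac12(q\partial_q+p\partial_p)+\tfrac{\nu_a}{4}(\partial_q^2+\partial_p^2).
\end{equation}
Direct calculation gives
\begin{align}
\mathcal D_au^2&=-2uN+\nu_a(N+u)-\tfrac12,\notag\\
\mathcal D_ap^2&=-p^2+\nu_a/2,\qquad \mathcal D_aw=-w,\notag\\
\mathcal D_ah_I&=-h_I-\chi N_0X,\qquad \mathcal D_dh_I=-h_I/2,\notag\\
\mathcal D_d\,d^\dag d&=n_b-d^\dag d,\notag\\
-i[h,w]&=K(4uN-4pup+2)-2\lambda p^2+2\chi NX.\notag
\end{align}
Thus $\av{\mathcal Gw}=0$ is the virial identity
\begin{align}\label{virial}
4K\av{uN}={}&2\lambda\av{p^2}+4K\av{pup}-2K\notag\\
&-2\chi\av{NX}+\kappa_a\av w.
\end{align}
Using it to eliminate $\av{uN}$ from $\av{\mathcal Gh}=0$, we obtain the energy balance
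\begin{align}\label{energy}
&\kappa_a\big(2\lambda\av{p^2}+2K\av{pup}\big)+\kappa_b\omega\av{d^\dag d}\notag\\
&\qquad=\omega\big[\kappa_a(\mu+\tfrac12)+\kappa_bn_b\big]+\mathcal R,
\end{align}
where
\begin{align}\label{rem}
\mathcal R={}&\kappa_a\Big[\frac K2+2K\nu_a\av u+\chi\av{uX}-\frac{\kappa_a}{2}\av w\Big]\notag\\
&-\Big(\kappa_a+\frac{\kappa_b}{2}\Big)\av{h_I}.
\end{align}

\section{Steady-state variance at large detuning}\label{AppB}

Here we prove Theorem~\ref{T1}. We write $\|A\|=\av{A^\dag A}^{1/2}$. The symbol $\lesssim$ hides constants that depend only on the fixed parameters of the theorem. It suffices to show that every sequence $\omega\to\infty$ has a subsequence along which Eq.~(\ref{VR}) holds.

\subsection{Moment bounds}

Define
\begin{equation}
\Lambda=\omega\av{p^2}+\av{pNp}+\omega\av{d^\dag d+1},\quad Z=\|N\|+\omega .
\end{equation}
Quadratic operators are bounded relative to $N$, so $\|u\|,\|p^2\|,\|w\|\lesssim Z$. Also, $1,\|X\|,\|Y\|\lesssim(\Lambda/\omega)^{1/2}$. The Cauchy--Schwarz inequality then gives $|\mathcal R|\lesssim Z(\Lambda/\omega)^{1/2}$.

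We have $pup=pNp-N_0p^2$ and $2\lambda-2KN_0=\omega[R-1/(2R)]>0$. Equation~(\ref{energy}) therefore yields $\Lambda\lesssim Z(\Lambda/\omega)^{1/2}$, that is, $\Lambda\lesssim Z^2/\omega$. Equation~(\ref{virial}) now gives $|\av{uN}|\lesssim Z^2/\omega$. Since $\av{N^2}=\av{uN}+N_0\av N$, we find $Z^2\lesssim Z^2/\omega+\omega Z$. For large $\omega$ this implies $Z\lesssim\omega$, and hence $\Lambda\lesssim\omega$. Using $2pNp=pq^2p+p^4$ and $w=qp-i/2$, we conclude that
\begin{gather}
\|p\|,\ \|d\|,\ \|X\|,\ \|Y\|\lesssim1,\qquad|\av{uN}|\lesssim\omega,\notag\\
\|q\|,\ \|qp\|,\ \|p^2\|,\ \|w\|\lesssim\sqrt\omega.\label{bounds}
\end{gather}

\subsection{Localization}

Let $U(q)=K(q^2-q_0^2)^2/4$ and
\begin{equation}
F(q)=\tanh(q-q_0)\tanh(q)\tanh(q+q_0).
\end{equation}
All derivatives of $F$ are bounded uniformly in $\omega$. We apply $\mathcal G$ to $(pF+Fp)/2$. Since $h$ is quartic, the Moyal bracket terminates at third order. With Eq.~(\ref{Dsym}), stationarity states that $\av{U'F}$ equals the mean of the operator with Weyl symbol
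\begin{align}\label{force}
&\big[2\lambda+K(q^2-q_0^2)+Kp^2\big]p^2F'-Kqp^2F\notag\\
&-\chi(qX+pY)F+\chi(qpY-p^2X)F'\notag\\
&+\frac K4(qF''-p^2F''')+\frac{\kappa_a}{2}(pF+qpF')-\frac{\kappa_a\nu_a}{4}pF''.
\end{align}
Reordering only replaces powers of $p$ by $q$ derivatives. For example, the symbol $G(q)p^2$ represents $pGp-G''/4$. Each term in Eq.~(\ref{force}) is thus a finite sum of operators $A^\dag\Phi(q)B$, where $\Phi$ is uniformly bounded and
\begin{equation}
A,B\in\{\sqrt\omega,\ \sqrt\omega\,p,\ q,\ qp,\ p^2,\ X,\ Y\}.
\end{equation}
By Eq.~(\ref{bounds}), $\av{U'F}\lesssim\omega$.

Now $U'=Kq(q-q_0)(q+q_0)$, so $U'F\ge0$. Suppose that $q$ is at distance at least $\ell\ge1$ from all three points $0,\pm q_0$. Two of the three distances are at least $q_0/2$, so $U'F\gtrsim\ell q_0^2\gtrsim\ell\omega$. Markov's inequality gives
\begin{equation}\label{tight}
\mathrm{Prob}\big[\mathrm{dist}(q,\{0,\pm q_0\})\ge\ell\big]\lesssim1/\ell .
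\end{equation}

\subsection{Local limits of the state}

For $j=0,+,-$, let $\rho_j$ be the steady state translated so that the point $0$, $q_0$, or $-q_0$, respectively, moves to the origin. Along a subsequence, each $\rho_j$ converges to a positive trace-class operator $\sigma_j$, in the sense that $\Tr\rho_jC\to\Tr\sigma_jC$ for every compact $C$.

Let $0\le\theta_j(q)\le1$ be a smooth window of fixed shape, equal to $1$ within distance $\ell$ of the $j$th point and to $0$ beyond $\ell+1$. For large $\omega$ the three windows are disjoint. If $B$ is a fixed polynomial in $p$ and $d$, then
\begin{equation}\label{Fatou}
\liminf\av{B^\dag\theta_j^2B}\ge\Tr\,\sigma_jB^\dag\theta_j^2B,
\end{equation}
where the window on the right is centered at the origin. To see this, expand $\Tr(\theta_jB\rho_jB^\dag\theta_j)$ in the Fock basis. Each term is nonnegative and converges, so Fatou's lemma applies. Taking $B=1$ and $\ell\to\infty$ gives $\sum_j\Tr\sigma_j\le1$.

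Conversely, let $\Pi$ project on $|p|\le\ell'$ and $d^\dag d\le\ell'$. The operator $\theta_j\Pi$ is compact, and $\|\theta_j\|\le\|\theta_j\Pi\|+\|1-\Pi\|$. By Eq.~(\ref{bounds}), $\|1-\Pi\|^2\lesssim1/\ell'$. Letting $\ell'\to\infty$, we get
\begin{equation}\label{upper}
\limsup\av{\theta_j^2}\le\Tr\sigma_j .
\end{equation}
Together with Eq.~(\ref{tight}), this shows that $\sum_j\Tr\sigma_j=1$.

\subsection{The saddle is empty}

Up to a constant, $h=\omega h_0+KN^2+\chi(a^{\dag2}d+\mathrm{H.c.})$, where
\begin{equation}
h_0=\Big(\frac R2-\frac1{4R}\Big)p^2-\frac{q^2}{4R}+d^\dag d-\frac{\chi X}{4KR}.
\end{equation}
Let $O$ be any finite matrix in the Fock basis. Dividing $\av{\mathcal GO}=0$ by $\omega$ and taking the limit gives $\Tr\sigma_0[h_0,O]=0$. Finite combinations of Fock states form a core for a quadratic Hamiltonian, by Nelson's analytic vector theorem~\cite{ReedSimon}. Hence $\sigma_0$ commutes with $h_0$.

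If $\sigma_0\ne0$, it has a finite-dimensional eigenspace invariant under $h_0$, so $h_0$ has a normalizable eigenvector. But $h_0$ is the sum of an inverted oscillator and an independent displaced oscillator, and it has none. Therefore
\begin{equation}\label{mass}
\sigma_0=0,\qquad\Tr\sigma_++\Tr\sigma_-=1.
\end{equation}

\subsection{The state in a well}

We determine $\sigma_+$ by averaging with a corrected test operator, a standard method~\cite{Kurtz73}. The symmetry $a\to-a$ gives the same results for $\sigma_-$.

Put $a_z=(z+ip)/\sqrt2=c\cosh r+c^\dag\sinh r$ and $N_z=a_z^\dag a_z+\frac12$. Then $u=q_0z+N_z$ and $a^2-N_0=\sqrt2q_0a_z+a_z^2$. The translation changes $\mathcal D_aO$ into $\mathcal D_{a_z}O-\frac i2q_0[p,O]$. With $J=c^\dag c+d^\dag d$, the exact generator becomes
\begin{equation}\label{Gwell}
\mathcal GO=-i[\omega J+q_0h_1+h_2,O]+\mathcal D'O,
\end{equation}
where $\mathcal D'=\kappa_a\mathcal D_{a_z}+\kappa_b\mathcal D_d$ and
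\begin{align}
h_1&=K\{z,N_z\}+\sqrt2\chi(a_z^\dag d+a_zd^\dag)+\kappa_ap/2,\notag\\
h_2&=KN_z^2+\chi(a_z^{\dag2}d+a_z^2d^\dag).
\end{align}
The only dependence on $\omega$ is through the explicit coefficients $\omega=2KRq_0^2$ and $q_0$. Every term of Eq.~(\ref{Gwell}) maps finite matrices in the $(c,d)$ Fock basis to finite matrices. We may therefore pass to the limit in $\av{\mathcal GO}=0$ for any such $O$. Let $\Pi_m$ project on $J=m$, and put $P_m=\Tr\sigma_+\Pi_m$.

(i) Dividing by $\omega$ gives $\Tr\sigma_+[J,O]=0$. Thus $\sigma_+$ is block diagonal in $J$.

(ii) For $O$ commuting with $J$, dividing by $q_0$ gives $\Tr\sigma_+[h_1,O]=0$. By (i), only the $J$-conserving part of $h_1$ contributes. Terms of odd degree cannot conserve $J$, so this part is $\sqrt2\chi\cosh r\,(c^\dag d+cd^\dag)$. We choose $O=\Pi_m(c^\dag d-cd^\dag)$ and use
\begin{equation}
[c^\dag d+cd^\dag,c^\dag d-cd^\dag]=2(d^\dag d-c^\dag c).
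\end{equation}
Since $\chi\neq0$, this gives
\begin{equation}\label{equi}
\Tr\sigma_+\Pi_mc^\dag c=\Tr\sigma_+\Pi_md^\dag d=mP_m/2.
\end{equation}

(iii) For fixed $m$, define the finite matrix
\begin{equation}
O_1=\sum_{k\ne l}s_{kl}\Pi_kh_1\Pi_l,\qquad s_{kl}=\frac{\delta_{km}-\delta_{lm}}{2KR(k-l)}.
\end{equation}
It satisfies $2KR[J,O_1]=-[h_1,\Pi_m]$. The terms of order $q_0$ therefore cancel in $\mathcal G(\Pi_m+O_1/q_0)$, and the limit gives
\begin{equation}
\Tr\sigma_+\big(\mathcal D'\Pi_m-i[h_2,\Pi_m]-i[h_1,O_1]\big)=0 .
\end{equation}
The commutator $[h_2,\Pi_m]$ has no diagonal blocks. The $k$th diagonal block of $[h_1,O_1]$ is
\begin{equation}
\sum_{l\neq k}(s_{lk}-s_{kl})\Pi_kh_1\Pi_lh_1\Pi_k,
\end{equation}
which vanishes because $s_{kl}=s_{lk}$. Hence $\Tr\sigma_+\mathcal D'\Pi_m=0$.

In this last equation, the terms of $\mathcal D_{a_z}$ containing $c$ twice or $c^\dag$ twice drop out by (i). What remains of $\mathcal D_{a_z}$ is a thermal dissipator for $c$ with the occupation $\mu$ of Eq.~(\ref{mu}). Set $\Gamma_\uparrow=\kappa_a\mu+\kappa_bn_b$ and $\Gamma_\downarrow=\Gamma_\uparrow+\kappa_a+\kappa_b$. By Eq.~(\ref{equi}), the $P_m$ are stationary for a birth--death chain with upward rate $\Gamma_\uparrow(m+2)/2$ and downward rate $\Gamma_\downarrow m/2$. Thus
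\begin{equation}
P_m\propto(m+1)(\Gamma_\uparrow/\Gamma_\downarrow)^m,
\end{equation}
whose mean is $2\Gamma_\uparrow/(\kappa_a+\kappa_b)=2n_*$. Using $p=i(c^\dag-c)/\sqrt{2R}$, we obtain
\begin{gather}
\Tr\sigma_\pm d^\dag d=n_*\Tr\sigma_\pm,\qquad\Tr\sigma_\pm p=0,\notag\\
\Tr\sigma_\pm p^2=\frac{2n_*+1}{2R}\Tr\sigma_\pm .\label{local}
\end{gather}

\subsection{Convergence of the variance}

It remains to exclude a contribution to $\av{p^2}$ from rare large fluctuations. We do this with the energy balance.

First we show that $\mathcal R=o(\omega)$. We have $-u\le(q_0^2-q^2)/2$. The right side is at most $q_0(\ell+1)$ in the windows around $\pm q_0$, and at most $N_0$ everywhere. By Eqs.~(\ref{tight}), (\ref{upper}), and (\ref{mass}), the probability outside these two windows is $O(1/\ell)+o(1)$. Letting $\ell\to\infty$ gives $\limsup(-\av u/\omega)\le0$. Since $\av{u^2}=\av{uN}-N_0\av u$, Eq.~(\ref{bounds}) then yields $\|u\|=o(\omega)$. Inserting this and Eq.~(\ref{bounds}) into Eq.~(\ref{rem}), we find $\mathcal R=o(\omega)$.

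The left side of Eq.~(\ref{energy}), divided by $\omega$, is $T_1+T_2+T_3$, with
\begin{gather}
T_1=\frac{\kappa_aR}{2}\av{p^2},\qquad T_2=\frac{\kappa_a}{\omega}\av{p(\lambda+2Ku)p},\notag\\
T_3=\kappa_b\av{d^\dag d}.
\end{gather}
Since $Kq_0^2=\lambda/R^2$, we have
\begin{equation}
\lambda+2Ku\ge\lambda+K(q^2-q_0^2)\ge0 .
\end{equation}
In the windows around $\pm q_0$, the middle expression equals $\lambda[1+o(1)]$. Equations~(\ref{Fatou}), (\ref{mass}), and (\ref{local}), with $\ell\to\infty$, now give
\begin{equation}
\liminf T_{1,2}\ge\frac{\kappa_a(2n_*+1)}{4},\qquad\liminf T_3\ge\kappa_bn_* .
\end{equation}
These three lower bounds add up to $\kappa_a(\mu+\frac12)+\kappa_bn_b$. By Eq.~(\ref{energy}), this is exactly the limit of $T_1+T_2+T_3$. Each term must therefore converge to its lower bound. In particular, $\av{p^2}\to(2n_*+1)/(2R)$.

Finally, pass to a subsequence with $\av p\to\bar p$. Equation~(\ref{Fatou}) with $B=p-\bar p$ gives
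\begin{equation}
\frac{2n_*+1}{2R}-\bar p^2\ge\frac{2n_*+1}{2R}+\bar p^2,
\end{equation}
so $\bar p=0$. Thus $\av{\delta y_a^2}_s\to(2n_*+1)/R=V_R$, which proves Theorem~\ref{T1}.

\section{Lower bound for any Hamiltonian}\label{AppC}

Here we prove Theorem~\ref{T2}. The proof combines an entropy balance, in the spirit of Ref.~\cite{Spohn78}, with a Cram\'er--Rao-type estimate.

Write the steady state as $\rho=\sum_m\pi_m|m\rangle\langle m|$ in a complete orthonormal basis. Eigenvectors with $\pi_m>0$ have finite moments of all orders. Pairs with $\pi_m=\pi_n=0$ carry zero weight below and are omitted. Let $L$ run over $a,a^\dag,b,b^\dag$, with the rates $\gamma_L$ of Eq.~(\ref{ME}). Then
\begin{equation}\label{comm}
\sum_L\gamma_L[L,L^\dag]=\kappa_a+\kappa_b .
\end{equation}

For $\eta>0$, set $g_\eta(s)=\max\{\ln(s/\eta),0\}$ and $f_\eta(s)=\max\{s-\eta,0\}$. The operator $g_\eta(\rho)$ has finite rank and commutes with $\rho$. The Hamiltonian therefore drops out of $\av{\mathcal Gg_\eta(\rho)}=0$, which reads
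\begin{equation}\label{entropy}
\sum_{L,m,n}\gamma_L|L_{mn}|^2\pi_n\big[g_\eta(\pi_n)-g_\eta(\pi_m)\big]=0 .
\end{equation}
Moreover,
\begin{equation}\label{ftrace}
\sum_{m,n}|L_{mn}|^2\big[f_\eta(\pi_m)-f_\eta(\pi_n)\big]=[L,L^\dag]\,\Tr f_\eta(\rho).
\end{equation}
We multiply Eq.~(\ref{ftrace}) by $\gamma_L$, sum over $L$ using Eq.~(\ref{comm}), and add Eq.~(\ref{entropy}). This gives
\begin{equation}
\sum_{L,m,n}\gamma_L|L_{mn}|^2\varphi_\eta(\pi_n,\pi_m)=(\kappa_a+\kappa_b)\Tr f_\eta(\rho),
\end{equation}
where
\begin{equation}
\varphi_\eta(x,x')=\int_{x'}^{x}\frac{x-s}{s}\,1_{s>\eta}\,ds\ge0 .
\end{equation}
As $\eta\downarrow0$, $\varphi_\eta$ increases to $\varphi(x,x')=x\ln(x/x')-x+x'$, and $\Tr f_\eta(\rho)\to1$. With $\mathcal I(L)=\sum_{m,n}|L_{mn}|^2\varphi(\pi_n,\pi_m)\ge0$, monotone convergence gives the sum rule
\begin{equation}\label{sumrule}
\sum_L\gamma_L\,\mathcal I(L)=\kappa_a+\kappa_b .
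\end{equation}

Next we use the inequality
\begin{equation}\label{pinsker}
(x-x')^2\le\tfrac23(x+2x')\,\varphi(x,x'),
\end{equation}
familiar from the proof of Pinsker's inequality. To verify it, put $\psi(t)=t\ln t-t+1\ge0$. The function $(2t+4)\psi(t)-3(t-1)^2$ and its first derivative vanish at $t=1$, and its second derivative is $4\psi(t)/t\ge0$. It is therefore nonnegative, and we set $t=x/x'$.

Let $y$ be any quadrature of mode $a$ with its mean subtracted, and let $V=\av{y^2}$. For $L=a$ or $a^\dag$, the commutator $[L,y]$ has modulus one. Equation~(\ref{pinsker}) and the Cauchy--Schwarz inequality give
\begin{align}
1&=\Big|\sum_{m,n}(\pi_m-\pi_n)L_{mn}y_{nm}\Big|^2\notag\\
&\le\frac23\,\mathcal I(L)\sum_{m,n}(\pi_n+2\pi_m)|y_{nm}|^2=2V\mathcal I(L).
\end{align}
Since $\gamma_a+\gamma_{a^\dag}=\kappa_a\nu_a$, Eq.~(\ref{sumrule}) implies $\kappa_a\nu_a/(2V)\le\kappa_a+\kappa_b$. This is $V\ge V_*$.

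For a periodic state with bounded moments, the left side of Eq.~(\ref{entropy}) equals $-\frac{d}{dt}\Tr\int_0^{\rho}g_\eta(s)\,ds$, which averages to zero over a period. The same steps then bound the time average of $1/V$ by $1/V_*$. By Jensen's inequality, the time average of $V$ is at least $V_*$.

\end{document}
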